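\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{\bf A short construction of the $U'_q(\mathfrak{so}_6)$-module of a 2-homogeneous bipartite distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a 2-homogeneous bipartite distance-regular graph of diameter $D\geq 3$, other than a hypercube or a cycle. Let $\Lambda$ be the space of those functions of three vertices that depend only on the three mutual distances. Terwilliger showed that six natural maps make $\Lambda$ an irreducible $U'_q(\mathfrak{so}_6)$-module of dimension $\binom{D+3}{3}$, in two ways. We give a short proof in which the matrices of the six maps are never computed. We regard $\Lambda$ as a commutative algebra with three generators $a,b,c$, and we evaluate one of the maps on the four elements $1,a,c,ac$.
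\end{abstract}

\section{Introduction}

The standard module $V$ of a hypercube carries an action of $\mathfrak{sl}_2\cong\mathfrak{so}_3$, which was studied by Go \cite{go}. Following the $S_3$-symmetric approach of \cite{S3}, Martin and Terwilliger \cite{MT} found an action of $\mathfrak{sl}_4\cong\mathfrak{so}_6$ on a subspace of $V^{\otimes 3}$.
\medskip

\noindent Both results have $q$-analogs, which involve the algebras $U'_q(\mathfrak{so}_n)$ of Gavrilik and Klimyk \cite{GK}. Let $\Gamma$ be a 2-homogeneous bipartite distance-regular graph of diameter $D\geq3$, other than a hypercube or a cycle. Curtin \cite{curtin2} obtained an action of $U'_q(\mathfrak{so}_3)$ on its standard module $V$. Terwilliger \cite[Theorems 10.17, 10.19]{T} obtained two actions of $U'_q(\mathfrak{so}_6)$ on a subspace $\Lambda\subseteq V^{\otimes3}$. In each of them six given maps represent, up to scalars, the generators $B_1,\ldots,B_5$ and an iterated $q$-commutator $B_6$ of these generators.
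\medskip

\noindent The proof in \cite{T}, which is the only one known to us, begins with the strongly balanced condition. From this it derives closed formulas for the matrices of the six maps. The relations are then checked entry by entry, by means of 27 identities among the entries that are listed in an appendix. The dimension and the irreducibility of $\Lambda$ rest on further quoted results.
\medskip

\noindent We reprove both theorems, together with the dimension and the irreducibility; see Theorem \ref{thm:main}. Beyond textbook facts, we use only Curtin's description of the $Q$-polynomial structure of $\Gamma$, which is also where $q$ comes from. The idea is that $\Lambda$ is an algebra under pointwise multiplication, and that three of the six maps are the multiplications by its generators $a,b,c$. To prove that $\Lambda$ is invariant, it is then enough to evaluate one map on $1,a,c,ac$. To identify $B_6$, we note that it commutes with multiplication by $a$ and $c$, so it is determined by its restriction to $\mathbb C[b]$. This subspace is a copy of the Bose--Mesner algebra, and on it the same four evaluations give the answer.
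\medskip

\noindent Several ingredients are known, and we prove them for completeness. The six maps are the node and edge actions of \cite{scaffold}, arranged in a hexagon as in \cite{S3}. Lemma \ref{lem:hex} is Curtin's $U'_q(\mathfrak{so}_3)$-action, obtained by the usual eigenspace argument; compare \cite[Lemma 5.4]{sub3} and \cite[Remark 9.2]{T}. Lemma \ref{lem:four} is an instance of the principle that a vanishing Krein parameter constrains the triple intersection numbers \cite{CGS,CJ}. Lemma \ref{lem:middle} is one of the relations in \cite[Section 2]{IK}, and the cancellation in Corollary \ref{cor:rot} is like the one in \cite[Lemma 9.4]{T}.
\medskip

\noindent Sections 2 and 3 fix the notation and recall what we need about $\Gamma$. In Section 4 we define $\Lambda$ and show that it is invariant and irreducible. Section 5 gives its dimension. In Section 6 we express each of the six maps through the other five, and in Section 7 we deduce the theorem. Section 8 adds a direct proof that the two modules are isomorphic.

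\section{Preliminaries}

We work over $\mathbb C$. Let $q$ be a nonzero scalar that is not a root of unity, and put $\beta=q^2+q^{-2}$, so that $\beta\neq0$. In an associative algebra write $[R,S]=RS-SR$ and $[R,S]_q=qRS-q^{-1}SR$. If $P$ and $S$ commute, then expanding gives
\begin{equation}\label{eq:assoc}
[P,[R,S]_q]_q=[[P,R]_q,S]_q=q^2PRS+q^{-2}SRP-PSR-RPS.
\end{equation}
In particular, for all $R,S$,
\begin{equation}\label{eq:RSR}
[R,[S,R]_q]_q=[[R,S]_q,R]_q=-(R^2S-\beta RSR+SR^2).
\end{equation}

\section{2-Homogeneous bipartite distance-regular graphs}

Our references for the basic theory are \cite{BI,BCN}. Let $\Gamma$ be a distance-regular graph with vertex set $X$, distance $\partial$, diameter $D\geq3$ and intersection numbers $p^h_{i,j}$. We write $x\sim y$ for adjacency, and give $V=\mathbb C^X$ its standard Hermitian form. The Bose--Mesner algebra $M$ consists of the matrices whose $(x,y)$-entry depends only on $\partial(x,y)$. It is generated by the adjacency matrix $A$. Its primitive idempotents $E_0,\ldots,E_D$ are real and symmetric, and every entry of $E_0$ is $|X|^{-1}$. The eigenvalues $\theta_i$, dual eigenvalues $\theta^*_i$ and Krein parameters $q^h_{i,j}$ are defined by
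\[
AE_i=\theta_iE_i,\qquad (E_1)_{x,y}=|X|^{-1}\theta^*_{\partial(x,y)},\qquad
E_i\circ E_j=|X|^{-1}\sum_{h}q^h_{i,j}E_h,
\]
where $\circ$ is the entrywise product.
\medskip

\noindent We identify $V^{\otimes3}$ with the space of functions $f(x,y,z)$ on $X^3$. Let $\Delta$ be the indicator function of the condition $x=y=z$, and put $\Delta_{h,i,j}=(E_h\otimes E_i\otimes E_j)\Delta$.

\begin{lemma}[\cite{CGS}]\label{lem:krein}
We have $\Delta_{h,i,j}=0$ if and only if $q^h_{i,j}=0$.
\end{lemma}
\begin{proof}
Since $E_h\otimes E_i\otimes E_j$ is an orthogonal projection,
\[
\Vert\Delta_{h,i,j}\Vert^2=\langle\Delta_{h,i,j},\Delta\rangle
=\operatorname{tr}\bigl(E_h(E_i\circ E_j)\bigr)=|X|^{-1}q^h_{i,j}\operatorname{rank}E_h.\qedhere
\]
\end{proof}

\noindent The ordering $E_0,\ldots,E_D$ is \emph{$Q$-polynomial} if $q^1_{i,j}$ is zero for $|i-j|>1$ and nonzero for $|i-j|=1$. It is \emph{dual bipartite} if also $q^1_{i,i}=0$ for all $i$. We call $\Gamma$ an \emph{antipodal $2$-cover} if each vertex is at distance $D$ from exactly one vertex. As in \cite[Definition 4.1]{T}, a bipartite $\Gamma$ is \emph{$2$-homogeneous} if it is an antipodal 2-cover and has a $Q$-polynomial ordering.

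\begin{assumption}\label{ass}
In all that follows, $\Gamma$ is bipartite and 2-homogeneous, and is neither a hypercube nor a cycle. The ordering $E_0,\ldots,E_D$ is $Q$-polynomial.
\end{assumption}

\noindent We quote the following from Curtin \cite[Theorem 42, Corollaries 36, 43]{curtin}, in the normalization of \cite{T}. The ordering is dual bipartite, so
\begin{equation}\label{eq:dualbip}
q^1_{i,j}=0\quad\text{unless}\quad|i-j|=1.
\end{equation}
Moreover there is a nonzero $q\in\mathbb C$, not a root of unity, with
\begin{equation}\label{eq:theta}
\theta_i=\theta^*_i=H\sqrt{-1}\,(q^{D-2i}-q^{2i-D}),\qquad
H=\sqrt{-1}\,\frac{q^{D-2}+q^{2-D}}{q^{-2}-q^2}.
\end{equation}

\noindent We use \eqref{eq:theta} to define $\theta_i$ for every $i\in\mathbb Z$, and we introduce the nonzero scalars
\[
\eta=H\sqrt{-1},\qquad \sigma=\eta(q^2-q^{-2})=q^{D-2}+q^{2-D},\qquad \varrho=\sigma^2.
\]
The $\theta_i$ $(i\in\mathbb Z)$ are distinct, because $\theta_i-\theta_j=\eta(q^{j-i}-q^{i-j})(q^{D-i-j}+q^{i+j-D})$. From \eqref{eq:theta} we read off
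\begin{align}
\theta_0+\theta_2&=\beta\theta_1, & \theta_0-\theta_2&=\varrho,\label{eq:012}\\
\theta_{i-1}-q^{-2}\theta_i&=\sigma q^{D-2i}, & \theta_{i-1}-q^2\theta_i&=\sigma q^{2i-D}.\label{eq:lin}
\end{align}
The product of the two equations \eqref{eq:lin} is
\begin{equation}\label{eq:quad}
\theta_{i-1}^2-\beta\theta_{i-1}\theta_i+\theta_i^2=\varrho.
\end{equation}

\section{The space $\Lambda$ and the six maps}

\begin{definition}\label{def:Lambda}
The \emph{type} of $(x,y,z)\in X^3$ is $(\partial(y,z),\partial(z,x),\partial(x,y))$. Let $\Lambda\subseteq V^{\otimes3}$ consist of the functions that depend only on the type. Define $a,b,c\in\Lambda$ by
\[
a=\theta_{\partial(y,z)},\qquad b=\theta_{\partial(z,x)},\qquad c=\theta_{\partial(x,y)}.
\]
\end{definition}

\noindent The indicator functions of the types that occur form a basis of $\Lambda$; this is the basis by which $\Lambda$ is defined in \cite{T}. Under pointwise multiplication $\Lambda$ is an algebra. Since the $\theta_i$ are distinct, interpolation gives $\Lambda=\mathbb C[a,b,c]$.

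\begin{definition}\label{def:maps}
On $V^{\otimes 3}$ define
\[
A^{(1)}=A\otimes I\otimes I,\qquad A^{(2)}=I\otimes A\otimes I,\qquad A^{(3)}=I\otimes I\otimes A,
\]
and let $A^{*(1)},A^{*(2)},A^{*(3)}$ be the multiplications by $a,b,c$, respectively. With subscripts read modulo 6, put
\[
(G_1,G_2,G_3,G_4,G_5,G_6)=\bigl(A^{(1)},A^{*(3)},A^{(2)},A^{*(1)},A^{(3)},A^{*(2)}\bigr).
\]
\end{definition}

\noindent A permutation of $x,y,z$ preserves $\Lambda$, and permutes the $A^{(r)}$ and the $A^{*(r)}$ in the same way. We refer to this as $S_3$-symmetry.

\begin{lemma}\label{lem:hex}
Let $R=G_m$ and $S=G_n$. If $m-n\not\equiv\pm1\pmod 6$, then $R,S$ commute. If $m-n\equiv\pm1\pmod 6$, then
\begin{equation}\label{eq:cubic}
R^2S-\beta RSR+SR^2=\varrho S.
\end{equation}
\end{lemma}
\begin{proof}
The $A^{(r)}$ commute with each other, and so do the $A^{*(r)}$. Also $A^{(r)}$ commutes with $A^{*(r)}$, since the latter does not involve the $r$th variable.

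For \eqref{eq:cubic}, by $S_3$-symmetry we may take $\{R,S\}=\{A^{(2)},A^{*(3)}\}$. Fix $x$ and $z$. On functions of $y$ these two maps act as $A$ and as the diagonal matrix $A^*$ with entries $A^*_{y,y}=\theta_{\partial(x,y)}$. We claim that each of $A,A^*$ sends the $\theta_j$-eigenspace of the other into the sum of the eigenspaces for $\theta_{j-1}$ and $\theta_{j+1}$. The matrix $A$ does so because $\Gamma$ is bipartite. The matrix $A^*$ does so because the entries of $E_iA^*E_j$ are the values of $|X|\Delta_{1,i,j}(x,\cdot,\cdot)$, which vanish for $|i-j|\neq1$ by Lemma \ref{lem:krein} and \eqref{eq:dualbip}.

Now write $S$ in blocks according to the eigenspaces of $R$. The $(i,j)$-block of the left side of \eqref{eq:cubic} is $\theta_i^2-\beta\theta_i\theta_j+\theta_j^2$ times that of $S$. By the claim and \eqref{eq:quad}, this factor is $\varrho$ for every nonzero block.
\end{proof}

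\noindent The next lemma contains the four evaluations on which the rest of the proof depends.

\begin{lemma}\label{lem:four}
If $f\in V^{\otimes3}$ does not depend on $y$, then
\begin{align*}
A^{(2)}f&=\theta_0f, & A^{(2)}(af)&=\theta_1af,\\
A^{(2)}(cf)&=\theta_1cf, & A^{(2)}(acf)&=\theta_2acf+\varrho bf.
\end{align*}
\end{lemma}
\begin{proof}
Fix $x$ and $z$, and let $A^*$ be as in the previous proof. As a function of $y$, $f$ is constant, so we may take $f=1\in E_0V$. The functions $a,c$ are columns $z,x$ of $|X|E_1$, and so lie in $E_1V$. This gives the first three equations. By the claim in the previous proof, $ac=A^*a$ lies in $E_0V+E_2V$. Its component in $E_0V$ is its average over $y$, namely $|X|(E_1^2)_{x,z}=b$. Hence $A(ac)=\theta_0b+\theta_2(ac-b)$, and \eqref{eq:012} gives the last equation.
\end{proof}

\begin{proposition}\label{prop:inv}
The space $\Lambda$ is invariant under $G_1,\ldots,G_6$, and no nonzero proper subspace of $\Lambda$ is invariant under all six.
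\end{proposition}
\begin{proof}
The algebra $\Lambda$ is closed under multiplication by $a,b,c$. By $S_3$-symmetry it remains to consider $A^{(2)}$. For $g\in\{a,c\}$ and any $f\in V^{\otimes3}$, relation \eqref{eq:cubic} reads
\begin{equation}\label{eq:rec}
A^{(2)}(g^2f)=\beta g\,A^{(2)}(gf)+(\varrho-g^2)A^{(2)}f.
\end{equation}
Thus $A^{(2)}(a^\ell b^mc^n)\in\Lambda$ by induction on $\ell+n$, the cases $\ell,n\leq1$ being Lemma \ref{lem:four}.

Let $U\subseteq\Lambda$ be invariant, and let $0\neq f\in U$. Then $U$ is an ideal of $\Lambda$, so it contains $\overline ff$. The averaging map $E_0\otimes E_0\otimes E_0$ is a polynomial in $A^{(1)},A^{(2)},A^{(3)}$, and it sends $\overline ff$ to a positive constant. So $1\in U$, and $U=\Lambda$.
\end{proof}

\section{The dimension of $\Lambda$}

The following description of the types is known; see \cite[Lemma 7.3]{T} and the reference given there. We derive it from Lemma \ref{lem:four}.

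\begin{proposition}\label{prop:dim}
The types that occur are the triples $(t+u,u+s,s+t)$, where $s,t,u$ are nonnegative integers with $s+t+u\leq D$. Consequently $\dim\Lambda=\binom{D+3}{3}$.
\end{proposition}
\begin{proof}
Let $(x,y,z)$ have type $(h,i,j)$. As $\Gamma$ is bipartite, $h+i+j$ is even. By the triangle inequality, $(h,i,j)=(t+u,u+s,s+t)$ for unique nonnegative integers $s,t,u$. Every geodesic starting at $x$ extends to the unique vertex $x'$ at distance $D$ from $x$. Hence $h\leq\partial(y,x')+\partial(x',z)=2D-i-j$, that is, $s+t+u\leq D$.

Suppose that $s+t+u<D$. Apply Lemma \ref{lem:four} to $g=(a-\theta_{h-1})(c-\theta_{j-1})$, substitute \eqref{eq:theta} for the coefficients $\theta_0,\theta_1,\theta_2$, and use \eqref{eq:lin}:
\begin{align*}
\sum_{\xi\sim y}g(x,\xi,z)
&=\varrho\theta_i+\theta_2\theta_h\theta_j-\theta_1(\theta_h\theta_{j-1}+\theta_{h-1}\theta_j)+\theta_0\theta_{h-1}\theta_{j-1}\\
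&=\varrho\theta_i+\eta q^D(\theta_{h-1}-q^{-2}\theta_h)(\theta_{j-1}-q^{-2}\theta_j)\\
&\qquad\quad-\eta q^{-D}(\theta_{h-1}-q^{2}\theta_h)(\theta_{j-1}-q^{2}\theta_j)\\
&=\varrho(\theta_i-\theta_{2D-h-j})\neq0.
\end{align*}
So some $\xi\sim y$ has $\partial(\xi,z)\neq h-1$ and $\partial(x,\xi)\neq j-1$. Since $\Gamma$ is bipartite, $(x,\xi,z)$ has type $(h+1,i,j+1)$. We have increased $t$ by one without changing $s$ or $u$. By $S_3$-symmetry we can increase $s$ or $u$ instead. Starting from $(x,x,x)$, we reach every $(s,t,u)$ with sum at most $D$.
\end{proof}

\section{A relation among the six maps}

For $0\leq n-m\leq4$ write
\[
G_{m,n}=[G_m,[G_{m+1},\ldots,[G_{n-1},G_n]_q\cdots]_q]_q,\qquad G_{m,m}=G_m.
\]
Nonconsecutive terms of $G_m,\ldots,G_n$ commute. So by \eqref{eq:assoc}, every way of placing the brackets gives the same map $G_{m,n}$.

\begin{lemma}\label{lem:middle}
The map $G_n$ commutes with $G_{n-1,n+1}$.
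\end{lemma}
\begin{proof}
Write $P,R,S$ for $G_{n-1},G_n,G_{n+1}$. By \eqref{eq:cubic},
\[
\beta[R,PRS]=(R^2P+PR^2-\varrho P)S-P(R^2S+SR^2-\varrho S)=[R^2,PS].
\]
Exchanging $P$ and $S$, which commute, gives $\beta[R,SRP]=[R^2,PS]$. Therefore
\[
[R,\,q^2PRS+q^{-2}SRP]=[R^2,PS]=[R,\,PSR+RPS].
\]
Now use \eqref{eq:assoc}.
\end{proof}

\begin{proposition}\label{prop:close}
On $\Lambda$ we have $G_{1,5}=\varrho^2G_6$.
\end{proposition}
\begin{proof}
We have $G_{1,5}=[G_{1,3},G_{4,5}]_q=[G_{1,2},G_{3,5}]_q$. By Lemmas \ref{lem:hex} and \ref{lem:middle}, the first form shows that $G_{1,5}$ commutes with $G_2$, and the second that it commutes with $G_4$. Thus both $G_{1,5}$ and $G_6$ commute with multiplication by $c$ and by $a$. Since $\Lambda=\mathbb C[a,b,c]$, it suffices to prove the equation on $\mathbb C[b]$.

The space $\mathbb C[b]$ consists of the functions $f(x,y,z)=F_{x,z}$ with $F\in M$. The maps $G_1$ and $G_5$ send $F$ to $AF$ and $FA$. Hence they preserve $\mathbb C[b]$ and agree on it. Next, for $f\in\mathbb C[b]$ we find from \eqref{eq:assoc}, Lemma \ref{lem:four} and \eqref{eq:012} that
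\begin{align*}
G_{2,4}f&=q^2c\,A^{(2)}(af)+q^{-2}a\,A^{(2)}(cf)-ac\,A^{(2)}f-A^{(2)}(acf)\\
&=(\beta\theta_1-\theta_0-\theta_2)acf-\varrho bf=-\varrho bf.
\end{align*}
So $G_{2,4}$ preserves $\mathbb C[b]$ and agrees on it with $-\varrho G_6$. By \eqref{eq:RSR} and \eqref{eq:cubic}, on $\mathbb C[b]$ we get
\[
G_{1,5}=[G_1,[G_{2,4},G_5]_q]_q=-\varrho\,[G_1,[G_6,G_1]_q]_q=\varrho^2G_6.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:rot}
On $\Lambda$ we have $G_{n+1,n+5}=\varrho^2G_n$ for all $n$.
\end{corollary}
\begin{proof}
The case $n=0$ is Proposition \ref{prop:close}. As subscripts are read modulo 6, it is enough to pass from $n$ to $n-1$. Let $n+1\leq m\leq n+4$. Each word in the expansion of $G_{m+1,n+5}$ contains $G_{m+1}$ once, and its other letters commute with $G_m$. So \eqref{eq:cubic} holds with $R=G_m$ and $S=G_{m+1,n+5}$. By \eqref{eq:RSR}, this says that
\[
[G_{m,n+5},G_m]_q=-\varrho\,G_{m+1,n+5}.
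\]
Apply $[\,\cdot\,,G_{n+1}]_q,\ldots,[\,\cdot\,,G_{n+4}]_q$ in turn to the equation $G_{n+1,n+5}=\varrho^2G_n$. We obtain $\varrho^4G_{n+5}=\varrho^2G_{n,n+4}$, which is the case $n-1$.
\end{proof}

\section{The action of $U'_q(\mathfrak{so}_6)$}

\begin{definition}[\cite{GK}]\label{def:U}
The algebra $U'_q(\mathfrak{so}_6)$ has generators $B_1,\ldots,B_5$, subject to
\begin{align*}
B_i^2B_j-\beta B_iB_jB_i+B_jB_i^2&=-B_j &&(|i-j|=1),\\
[B_i,B_j]&=0 &&(|i-j|\geq2).
\end{align*}
As in \cite[Section 10]{T}, we put $B_6=-[B_1,[B_2,[B_3,[B_4,B_5]_q]_q]_q]_q$.
\end{definition}

\begin{theorem}[Terwilliger \cite{T}]\label{thm:main}
Let $\Gamma$ satisfy Assumption \ref{ass}, let $q,H$ be as in \eqref{eq:theta}, and put $\kappa=H(q^2-q^{-2})$. For each row of the table below, there is a $U'_q(\mathfrak{so}_6)$-module structure on $\Lambda$ in which $\kappa B_1,\ldots,\kappa B_6$ act as shown.
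\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 &\kappa B_1&\kappa B_2&\kappa B_3&\kappa B_4&\kappa B_5&\kappa B_6\\ \hline
\mathrm{(i)}&A^{(1)}&-A^{*(3)}&A^{(2)}&-A^{*(1)}&A^{(3)}&-A^{*(2)}\\
\mathrm{(ii)}&A^{*(1)}&-A^{(3)}&A^{*(2)}&-A^{(1)}&A^{*(3)}&-A^{(2)}
\end{array}
\]
Both modules are irreducible, of dimension $\binom{D+3}{3}$.
\end{theorem}
\begin{proof}
The table asks that $B_i$ act as $(-1)^{i-1}\kappa^{-1}G_{n+i}$, with $n=0$ in row (i) and $n=3$ in row (ii). These maps preserve $\Lambda$ by Proposition \ref{prop:inv}. Since $\kappa^2=-\varrho$, Lemma \ref{lem:hex} shows that the first five satisfy the relations of Definition \ref{def:U}. On the resulting module, by Corollary \ref{cor:rot}, $B_6$ acts as
\[
-\kappa^{-5}G_{n+1,n+5}=-\kappa^{-5}\varrho^2G_n=-\kappa^{-1}G_{n+6},
\]
as required. Propositions \ref{prop:inv} and \ref{prop:dim} give the irreducibility and the dimension.
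\end{proof}

\section{Comments}

In \cite[Lemma 10.21]{T} the two modules are shown to be isomorphic by means of the classification in \cite{IK}. Our method gives an explicit isomorphism without the classification. Here we use one more consequence of \cite[Corollary 43]{curtin}: the ordering is formally self-dual, so that $p^h_{i,j}=q^h_{i,j}$ for all $h,i,j$.

\begin{proposition}
There is an isomorphism $K$ from module {\rm(i)} to module {\rm(ii)} that sends $\varphi(a,b,c)$ to $\varphi(A^{(1)},A^{(2)},A^{(3)})\Delta$ for every polynomial $\varphi$.
\end{proposition}
\begin{proof}
The function $\varphi(a,b,c)$ is zero exactly when $\varphi(\theta_h,\theta_i,\theta_j)=0$ for all $h,i,j$ with $p^h_{i,j}\neq0$. By Lemma \ref{lem:krein} and self-duality, this is also the condition for the vanishing of the orthogonal sum
\[
\varphi(A^{(1)},A^{(2)},A^{(3)})\Delta=\sum_{h,i,j}\varphi(\theta_h,\theta_i,\theta_j)\Delta_{h,i,j}.
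\]
As $\Delta\in\Lambda$, we get a well-defined linear map $K:\Lambda\to\Lambda$ that is injective, hence bijective. Clearly $KA^{*(r)}=A^{(r)}K$. We must show that $KA^{(r)}=A^{*(r)}K$, and by $S_3$-symmetry we may take $r=2$.

Put $T=K^{-1}A^{*(2)}K$. By Lemma \ref{lem:hex}, $T$ commutes with multiplication by $b$ and satisfies \eqref{eq:rec} in place of $A^{(2)}$. So it is enough to compare $T$ with $A^{(2)}$ on $1,a,c,ac$. The images under $K$ of $1,a,c,ac,b$ are the indicator functions of
\[
x=y=z,\qquad x\sim y=z,\qquad x=y\sim z,\qquad x\sim y\sim z,\qquad x=z\sim y.
\]
On the first three sets $\partial(z,x)$ equals $0,1,1$, respectively. The fourth set contains the fifth; $\partial(z,x)$ is $0$ on the fifth and $2$ on the rest of the fourth. Hence $T1=\theta_0$, $Ta=\theta_1a$, $Tc=\theta_1c$ and $T(ac)=\theta_0b+\theta_2(ac-b)$, in agreement with Lemma \ref{lem:four}.
\end{proof}

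\noindent Our arguments use the graph throughout. We do not treat the variant for arbitrary $D$ and $q$, with no underlying graph, that is sketched in \cite[Section 11]{T}.

\end{document}
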